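\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the Berkovich--Uncu theorem]{A short bijective proof of the Berkovich--Uncu theorem on even-indexed and odd-indexed odd parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Uncu showed that, among partitions of $n$ into distinct parts, the numbers of odd-indexed and even-indexed odd parts have the same joint distribution as the numbers of parts congruent to $1$ and $3$ modulo $4$. We prove this with one elementary map and induction on $n$. The map comes from the two ways of grouping the integers into consecutive pairs. The proof uses no generating functions and no earlier partition theorem. The same map gives the formulas for bounded largest part, and its iteration is an explicit bijection.
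\end{abstract}


\maketitle

\section{Introduction and Notation}\label{section1}

Let $D$ be the set of partitions into distinct parts, that is, of finite sequences $\lambda=(\lambda_1>\lambda_2>\cdots)$ of positive integers, the empty sequence included. We identify $\lambda$ with its set of parts and write $|\lambda|$ for their sum. The part $\lambda_r$ has \emph{index} $r$, and it is odd-indexed or even-indexed according to the parity of $r$.

The odd parts of $\lambda$ can be sorted in two ways. We say that $\lambda$ has \emph{index type} $(i,j)$ if $i$ of its odd parts are odd-indexed and $j$ are even-indexed. It has \emph{residue type} $(i,j)$ if $i$ of its parts are $\equiv1\pmod 4$ and $j$ are $\equiv 3\pmod 4$. For instance, $(7,4,3,1)$ has index type $(2,1)$ and residue type $(1,2)$. Our subject is the main theorem of \cite{BU}.

\begin{theorem}[Berkovich, Uncu]\label{main}
Let $p(i,j,n)$ and $p'(i,j,n)$ count the partitions of $n$ in $D$ with index type $(i,j)$ and with residue type $(i,j)$, respectively. Then, for all integers $i,j,n\geq0$,
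\[p(i,j,n)=p'(i,j,n).\]
\end{theorem}

\noindent Table~\ref{table1} shows the case $i=j=1$, $n=14$, which is also the example chosen in \cite{BU}. The partitions are matched by the bijection $\Phi$ of Section~\ref{section4}.

\begin{table}[htb]
\caption{The partitions $\pi$ counted by $p'(1,1,14)$ and their images, counted by $p(1,1,14)$}\label{table1}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\pi$ & $\Phi(\pi)$ & $\pi$ & $\Phi(\pi)$\\ \hline
$(11,2,1)$ & $(7,5,2)$ & $(7,5,2)$ & $(6,4,3,1)$\\
$(10,3,1)$ & $(13,1)$ & $(7,4,2,1)$ & $(7,4,2,1)$\\
$(9,3,2)$ & $(6,5,3)$ & $(6,5,3)$ & $(10,3,1)$\\
$(8,3,2,1)$ & $(11,3)$ & $(6,4,3,1)$ & $(9,5)$\\
$(7,6,1)$ & $(9,3,2)$ & $(5,4,3,2)$ & $(8,5,1)$
\end{tabular}
\end{table}

The cases $i=0$ and $j=0$ lead to the new little G\"ollnitz theorems of Savage and Sills \cite{SS}. We know of three earlier routes to Theorem~\ref{main}. Berkovich and Uncu write down closed formulas for the generating functions with bounded largest part, check them against two recurrences, and pass to the limit. Fu and Zeng \cite{FZ} observe that the theorem follows from Boulet's four-parameter product \cite{Boulet} and Euler's theorem on odd and distinct parts. They obtain that product by allowing even parts to repeat, dissecting the diagrams once by rows and once into four kinds of column blocks, and dividing one infinite product by another. Mogielnicki, Ono, Voss and Zhang \cite{MOVZ} recently gave a bijection, answering the request for a combinatorial proof in \cite[Section 7]{BU}. It is a composition of four maps: $2$-modular conjugation, a variant of Bessenrodt's insertion algorithm \cite{Bessenrodt} whose invertibility is quoted from Chen, Gao, Ji and Li \cite{CGJL}, and two maps of Glaisher type.

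The proof given here stays inside $D$ and quotes nothing. Adding $2$ to every odd part interchanges the two residue classes, and this gives a recurrence for $p'$. We exhibit a map that interchanges the two kinds of index at the same cost, so that $p$ satisfies the same recurrence.

Section~\ref{section2} contains the whole proof of Theorem~\ref{main}. In Section~\ref{section3} we use the same map to prove the finite version of the theorem. In Section~\ref{section4} we unwind the induction into a bijection and record a refinement. A short outlook ends the paper.

\section{Two shifts and a Recurrence relation}\label{section2}

For $\pi\in D$ and $e\in\{0,1\}$, form $S_e(\pi)$ by adding $2$ to every odd part of $\pi$ and then, if $e=1$, adjoining the part $1$. Clearly $(\pi,e)\mapsto S_e(\pi)$ is a bijection $D\times\{0,1\}\to D$. If $\pi$ has residue type $(i,j)$, then
\begin{equation}\label{Slaw}
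S_e(\pi)\text{ has residue type }(j+e,i),\qquad |S_e(\pi)|=|\pi|+2(i+j)+e.
\end{equation}
The index type has an exact counterpart.

\begin{lemma}\label{shift}
There is a bijection $(\lambda,e)\mapsto T_e(\lambda)$ from $D\times\{0,1\}$ to $D$ such that, if $\lambda$ has index type $(i,j)$, then
\begin{equation}\label{Tlaw}
T_e(\lambda)\text{ has index type }(j+e,i),\qquad |T_e(\lambda)|=|\lambda|+2(i+j)+e.
\end{equation}
\end{lemma}

\begin{proof}
A \emph{code} consists of two disjoint finite sets of positive integers, $A$ and $C=\{c_1>\dots>c_m\}$, and of digits $b_0,\dots,b_m\in\{0,1\}$. Either set may be empty, and we put $c_{m+1}=0$. To a code we attach $e=b_0$ and the partitions
\begin{align}
\lambda&=\{2a,\,2a-1: a\in A\}\cup\{2c_s-b_s: 1\leq s\leq m\},\label{lam}\\
\mu&=\{2a+1,\,2a: a\in A\}\cup\{2c_{s+1}+b_s: 0\leq s\leq m\},\label{mu}
\end{align}
where a part $0$ is dropped.

Every pair $(\lambda,e)\in D\times\{0,1\}$ comes from exactly one code. Indeed, $A$ and $C$ are the sets of $r\geq1$ for which $\lambda$ has two parts, respectively one part, in $\{2r-1,2r\}$. The digits $b_1,\dots,b_m$ are the parities of the single parts, and $b_0=e$. Likewise, every $\mu\in D$ comes from exactly one code. Here we use the blocks $\{2r,2r+1\}$ with $r\geq1$. The single parts give $b_0,\dots,b_{m-1}$, and $b_m$ records whether $1\in\mu$. Hence $T_e(\lambda):=\mu$ defines a bijection.

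Since $\lambda$ has $|A|+b_1+\dots+b_m=i+j$ odd parts,
\[|\mu|-|\lambda|=2|A|+2(b_1+\dots+b_m)+b_0=2(i+j)+e.\]
A block containing two parts does not affect the parity of the index of any other part. So the odd parts and their indices modulo $2$ are as follows.
\[
\begin{array}{l|cc|cc}
 &\text{part of }\lambda&\text{index}&\text{part of }\mu&\text{index}\\ \hline
a\in A\text{ below exactly $s$ elements of }C&2a-1&s&2a+1&s+1\\
b_s=1\text{ with }s\geq1&2c_s-1&s&2c_{s+1}+1&s+1\\
b_0=1&\text{none}& &2c_1+1&1
\end{array}
\]
Thus $\mu$ has index type $(j+e,i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{Slaw} and \eqref{Tlaw}, both $f=p'$ and $f=p$ satisfy
\begin{equation}\label{rec}
f(i,j,n)=f(j,\,i,\,n-2i-2j)+f(j,\,i-1,\,n-2i-2j+1),
\end{equation}
where a term with a negative argument is $0$. If $i=j=0$, then $p(i,j,n)$ and $p'(i,j,n)$ both count the partitions of $n$ into distinct even parts. Otherwise both third arguments on the right of \eqref{rec} are less than $n$, and the theorem follows by induction on $n$.
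\end{proof}

In words, $T_e$ turns each pair $(2a,2a-1)$ into $(2a+1,2a)$. It rounds the remaining parts up to even numbers, and each part that was odd then causes $1$ to be added to the next smaller of them, or to a final $0$. The largest of these numbers receives $e$. In Table~\ref{table2}, a partition of $48$ with index type $(3,1)$ goes to a partition of $57$ with index type $(2,3)$.

\begin{table}[htb]
\caption{$\mu=T_1(\lambda)$ for the code $A=\{6,3\}$, $C=\{5,2,1\}$, $(b_0,b_1,b_2,b_3)=(1,1,0,1)$}\label{table2}
$\begin{array}{c|c|c|c|c|c|c|c}
r&6&5&4&3&2&1&0\\ \hline
\lambda\cap\{2r-1,2r\}&12,\,11&9& &6,\,5&4&1& \\
\mu\cap\{2r,2r+1\}&13,\,12&11& &7,\,6&5&2&1
\end{array}$
\end{table}

We comment on the origin of the ingredients. The blocks $\{2r-1,2r\}$ correspond to the rows of length $r$ in a $2$-modular diagram, and so they are present in \cite{CGJL,FZ,MOVZ}. That two adjacent parts can be ignored when computing parities of indices is used, for equal parts, in \cite{BU,Boulet,FZ}. We arrived at $T_e$ by reading the column sums of the $2$-modular diagram modulo $4$ as a word, weighted by a major index of the kind studied by Foata and Zeilberger \cite{FoZe}. We then exchanged adjacent letters block by block, in the spirit of Bender and Knuth \cite{BK}. To our knowledge, the map $T_e$ has not appeared before.

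\section{Generating functions with a bound on the largest part}\label{section3}

Let $P_N(i,j)$ be the sum of $q^{|\lambda|}$ over all $\lambda\in D$ with index type $(i,j)$ and parts $\leq N$. It is $0$ if $i$ or $j$ is negative. We write $(a;q)_L=\prod_{r=0}^{L-1}(1-aq^r)$ for $L\geq 0$, set $1/(q;q)_L=0$ for $L<0$, and put
\[
\genfrac{[}{]}{0pt}{}{N}{i,\ j}_q=\frac{(q;q)_N}{(q;q)_i(q;q)_j(q;q)_{N-i-j}},\qquad \omega(i,j)=2i^2-i+2j^2+j.
\]
The finite version of Theorem~\ref{main} is \cite[Theorem 2.1]{BU}.

\begin{theorem}[Berkovich, Uncu]\label{bounded}
For all integers $N,i,j\geq0$,
\begin{align}
P_{2N}(i,j)&=q^{\omega(i,j)}(-q^2;q^2)_{N-i-j}\genfrac{[}{]}{0pt}{}{N}{i,\ j}_{q^4},\label{even}\\
P_{2N+1}(i,j)&=q^{\omega(i,j)}(-q^2;q^2)_{N+1-i-j}\genfrac{[}{]}{0pt}{}{N+1}{i,\ j}_{q^4}\frac{1-q^{2(N+1+i-j)}}{1-q^{4(N+1)}},\label{odd}
\end{align}
where a right-hand side is read as $0$ when its trinomial coefficient vanishes.
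\end{theorem}

\begin{proof}
Fix $N$ and write $k=i+j$. In \eqref{lam} and \eqref{mu}, the parts of $\lambda$ are $\leq 2N$ exactly when those of $\mu$ are $\leq 2N+1$, since both conditions say that $A\cup C\subseteq\{1,\dots,N\}$. So Lemma~\ref{shift} gives
\begin{equation}\label{R1}
P_{2N+1}(i,j)=q^{2k}P_{2N}(j,i)+q^{2k-1}P_{2N}(j,i-1).
\end{equation}
Deleting a largest part $2N+1$ lowers all other indices by $1$. Hence, as in \cite{BU},
\begin{equation}\label{R2}
P_{2N+1}(i,j)=P_{2N}(i,j)+q^{2N+1}P_{2N}(j,i-1).
\end{equation}
Together these give
\begin{equation}\label{R3}
P_{2N}(i,j)=q^{2k}P_{2N}(j,i)+(q^{2k-1}-q^{2N+1})P_{2N}(j,i-1).
\end{equation}
For $k\geq1$, this expresses each coefficient of $P_{2N}(i,j)$ through coefficients of lower powers of $q$. Therefore \eqref{R3} has only one solution in power series with the initial value $P_{2N}(0,0)=(-q^2;q^2)_N$.

Let $G(i,j)$ be the right-hand side of \eqref{even}, with $G(j,-1)=0$. It has the correct initial value. Put
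\[
x=q^{2(N+1-k)},\qquad K=\frac{q^{\omega(i,j)}(q^4;q^4)_N}{(q^4;q^4)_i(q^4;q^4)_j(q^2;q^2)_{N+1-k}}.
\]
We have $(-q^2;q^2)_L/(q^4;q^4)_L=1/(q^2;q^2)_L$, as well as $\omega(j,i)=\omega(i,j)+2i-2j$ and $\omega(j,i-1)=\omega(i,j)+1-2k$. It follows that, for all $i,j\geq0$,
\begin{gather*}
G(i,j)=(1-x)K,\qquad q^{2k}G(j,i)=q^{4i}(1-x)K,\\
q^{2k-1}G(j,i-1)=(1-q^{4i})K.
\end{gather*}
Since $q^{2N+1}=xq^{2k-1}$, relation \eqref{R3} for $G$ reads
\[(1-x)K=q^{4i}(1-x)K+(1-x)(1-q^{4i})K,\]
which is true. This proves \eqref{even}. Now \eqref{R2} gives
\[P_{2N+1}(i,j)=(1-x)K+x(1-q^{4i})K=(1-q^{2(N+1+i-j)})K,\]
which is \eqref{odd}.
\end{proof}

As identities, \eqref{rec} and \eqref{R1} can be read off from the formulas of Boulet \cite{Boulet} and of Ishikawa and Zeng \cite[Corollary 3.4]{IZ}. Rescaled equivalents of \eqref{R1} and \eqref{R3} occur in the work of Xia \cite[Lemma 3.1 and (3.7)]{Xia}, where they are deduced from the closed formula. Lemma~\ref{shift} proves these relations directly, and this allows us to argue in the opposite direction.

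\section{Further Observations}\label{section4}

The induction in Section~\ref{section2} hides a bijection. Given $\pi\in D$, let $\varepsilon$ be the partition formed by its even parts, and let $2L-1$ be its largest odd part, with $L=0$ if there is none. Put $e_r=1$ if $2r-1\in\pi$, and $e_r=0$ otherwise. Then $\pi=S_{e_1}S_{e_2}\cdots S_{e_L}(\varepsilon)$, and we define
\begin{equation}\label{Phi}
\Phi(\pi):=T_{e_1}T_{e_2}\cdots T_{e_L}(\varepsilon).
\end{equation}

\begin{theorem}\label{bijection}
The map $\Phi$ is a bijection of $D$. It satisfies $|\Phi(\pi)|=|\pi|$, and the index type of $\Phi(\pi)$ is the residue type of $\pi$.
\end{theorem}

\begin{proof}
Both types of $\varepsilon$ are $(0,0)$, so the claims on sums and types follow by applying \eqref{Slaw} and \eqref{Tlaw} $L$ times. To invert $\Phi$, take $\mu\in D$. As long as $\mu$ has an odd part, write it uniquely as $T_e(\lambda)$, record $e$, and replace $\mu$ by $\lambda$. The sum of the parts decreases, so we reach a partition $\varepsilon$ with no odd part. Since $T_e$ raises the number of odd parts by $e$, the last recorded digit is $1$. For the same reason, the procedure takes exactly $L$ steps on any expression \eqref{Phi} with $e_L=1$. So $\mu$ has exactly one such expression with $L=0$ or $e_L=1$.
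\end{proof}

For example, $\pi=(9,3,2)$ has $\varepsilon=(2)$ and $(e_1,\dots,e_5)=(0,1,0,0,1)$, and
\[
(2)\xrightarrow{T_1}(3)\xrightarrow{T_0}(4,1)\xrightarrow{T_0}(4,2,1)\xrightarrow{T_1}(5,3,2)\xrightarrow{T_0}(6,5,3)=\Phi(\pi).
\]
The correspondence differs from that of \cite{MOVZ}, which matches $(8,4,3,1)$ with $(15,1)$, whereas $\Phi(8,4,3,1)=(11,5)$.

The bijection also respects the order in which the two kinds of odd parts occur.

\begin{proposition}\label{order}
For every $h$, the $h$-th smallest odd part of $\pi$ is congruent to $1$ modulo $4$ if and only if the $h$-th largest odd part of $\Phi(\pi)$ is odd-indexed.
\end{proposition}

\begin{proof}
Let $w'(\pi)$ list the odd parts of $\pi$ in increasing order, with the letter $1$ for residue $1$ and the letter $0$ for residue $3$. Let $w(\lambda)$ list the indices modulo $2$ of the odd parts of $\lambda$, from the largest part down. The map $S_e$ complements every letter of $w'$ and, if $e=1$, puts a letter $1$ in front. By \eqref{Phi}, it suffices to show that $T_e$ does the same to $w$.

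Set $c_0=\infty$. The array in the proof of Lemma~\ref{shift} shows that the odd parts between $2c_{s+1}$ and $2c_s$ have index $\equiv s$ in $\lambda$ and index $\equiv s+1$ in $\mu$. Their number is the same in $\lambda$ and $\mu$, except that $\mu$ has $e$ more of them when $s=0$. This is the required rule.
\end{proof}

\section{Outlook}

Our proof of Theorem~\ref{main} is bijective, but the proof of Theorem~\ref{bounded} involves a subtraction in \eqref{R3}. It would be interesting to describe directly the partitions $\pi$ for which $\Phi(\pi)$ has parts $\leq 2N$. Such a description might explain the factorization in \eqref{even} by means of $\Phi$ alone.

\end{document}
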